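\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bb}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathscr S}
\newcommand{\cube}{\mathsf C}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\dimp}{\dim_{\mathcal P}}
\newcommand{\dimb}{\overline{\dim}_{\mathcal B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Fractal dimensions without ellipticity]{Fractal dimensions and polar points of degenerate rough differential equations driven by fractional Brownian motions}
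\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hausdorff and packing dimensions of the sample paths of a rough differential equation driven by a fractional Brownian motion with Hurst parameter $H>\frac14$. No non-degeneracy is assumed of the vector fields. We also show that a point $y$ is almost surely not hit when $Q(y)H\ge1$, where $Q(y)$ is the homogeneous dimension at $y$. This includes the critical case $Q(y)H=1$. When $Q(y)H<1$ and H\"ormander's condition holds at $y$, the level set at $y$ is almost surely either empty or of dimension $1-Q(y)H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many random dynamical systems the noise acts on a few directions only, and the dynamics carries it to the others. The trajectories of such a system fluctuate at different rates in different directions, and their fractal geometry reflects the vector fields as much as the noise.

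Lyons' theory of rough paths \cite{Ly} gives a meaning to such systems when the noise is a fractional Brownian motion \cite{CQ,FV}. We consider
\begin{equation}\label{sde}
X_t=x+\int_0^tV_0(X_s)ds+\sum_{i=1}^d\int_0^tV_i(X_s)dB^i_s,\qquad t\ge0 .
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(\frac14,1)$, and $V_0,\dots,V_d$ are vector fields on $\R^n$, bounded together with all their derivatives. Let $L_y=\{t>0:X_t=y\}$. For uniformly elliptic equations with $n=d$, Lou and Ouyang \cite{LO} proved that $\dimh X([0,1])=\min\{d,1/H\}$, that $L_y$ is empty if $dH>1$, and that $L_y$ has dimension $1-dH$ with positive probability if $dH<1$.

In this paper we remove the ellipticity, settle the critical case, and replace ``with positive probability'' by an almost sure statement. Let $\cD^l(z)$ be the span at $z$ of the Lie brackets of $V_1,\dots,V_d$ of length at most $l$, with $\cD^0=\{0\}$ and $\cD^\infty=\bigcup_l\cD^l$. Let $\cL(z)$ be the span at $z$ of the Lie algebra generated by $V_0,\dots,V_d$. Set
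\begin{gather*}
m(z)=\dim\cD^1(z),\qquad k(z)=\dim\cD^\infty(z),\\
Q(z)=\sum_{l\ge1}l\,\big(\dim\cD^l(z)-\dim\cD^{l-1}(z)\big).
\end{gather*}
With $m=m(z)$, define $\Delta(z)$ by the first line below that applies:
\begin{equation}\label{Delta}
\Delta(z)=\begin{cases}
1/H&\text{if }mH\ge1,\\[2pt]
m+\dfrac{1-mH}{2H}&\text{if }m\ge2\text{ and }\cD^2(z)\ne\cD^1(z),\\[6pt]
m+1-mH&\text{if }V_0(z)\notin\cD^1(z),\\[2pt]
m&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{th:range}
Almost surely, for every compact interval $I\subset[0,\infty)$ of positive length,
$$\dimh X(I)=\dimp X(I)=\max_{t\in I}\Delta(X_t).$$
\end{theorem}

We say that $y$ \emph{lies on a leaf} if $V_0,\dots,V_d$ are tangent to some submanifold of dimension $k(y)$ containing $y$. This is trivially so under H\"ormander's condition at $y$, that is, when $k(y)=n$.

\begin{theorem}\label{th:level}
Fix $y\in\R^n$ and let $Q=Q(y)$.
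\begin{itemize}
\item[i.] If $QH\ge1$, then $L_y=\varnothing$ a.s.
\item[ii.] If $\cL(y)\ne\cD^\infty(y)$, then $L_y$ is a.s.\ locally finite.
\item[iii.] If $QH<1$, then $\dimp L_y\le1-QH$ a.s. If moreover $y$ lies on a leaf, then almost surely, for every open interval $I$ that meets $L_y$,
$$\dimh(L_y\cap I)=\dimp(L_y\cap I)=1-QH.$$
\item[iv.] If $QH<1$ and H\"ormander's condition holds at every point, then $L_y$ meets any given nonempty open interval of $(0,\infty)$ with positive probability.
\end{itemize}
\end{theorem}

In the elliptic case $\Delta=\min\{n,1/H\}$ and $Q=n$, so the two theorems contain the result of \cite{LO}. For degenerate equations new values appear. By Theorem \ref{th:range} and a cut-off, a planar fractional Brownian motion together with its L\'evy area traces a curve in $\R^3$ of dimension $1+\frac1{2H}$ when $H<\frac12$. For $V_1=\partial_1$ and $V_2=\sin(z_1)\partial_2$ on $\R^2$, with $\frac13\le H<\frac12$, the polar points are exactly those with $\sin z_1=0$.

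Suppose that $\cL(y)=\cD^\infty(y)$. Then $y$ lies on a leaf if the vector fields are analytic near $y$, by Nagano's theorem \cite{Na}, or if $\dim\cL$ is constant near $y$, by Frobenius' theorem. In both situations, parts i--iii cover all cases. At a point with $QH<1$ and $\cL(y)=\cD^\infty(y)$ that lies on no leaf we prove only the upper bound. Example \ref{ex} shows that equality can fail there.

Let us compare these results with earlier work. Hitting probabilities for \eqref{sde} were estimated in \cite{BNOT} in the elliptic case. Geng and Wang \cite{GW} treated the uniform H\"ormander condition, with $V_0=0$ and all $\dim\cD^l$ constant. They bound hitting probabilities by capacities of orders $Q-1/H\pm\eta$ with $\eta>0$. In their setting this decides whether points are hit when $QH\ne1$. Neither \cite{BNOT} nor \cite{GW} decides the critical case. For fractional Brownian motion itself, polarity in the critical dimension is due to Talagrand \cite{Ta}, and other Gaussian fields are treated in \cite{DMX,HLX}. To our knowledge the critical case of part i is new even for elliptic equations with $n=3$ and $H=\frac13$. Monrad and Pitt \cite{MP} found the dimension of the level sets of fractional Brownian motion at levels where the local time is positive. Part iii only requires that the level be reached. We refer to \cite{LO2,HTV} for local times and lower regularity of solutions, and to \cite{CF,HP,CHLT,GOT} for densities under H\"ormander's condition. The interpolation in \eqref{Delta} has the form known for anisotropic Gaussian fields \cite{Xi} and for self-similar sets in Carnot groups \cite{BTW}.

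Our proofs do not use bivariate densities. If $\Phi$ is the flow of \eqref{sde}, then $X_t=y$ exactly when $X_s=\Phi_{s,t}^{-1}(y)$. A shift of the noise before time $s$ moves $X_s$ and leaves the curve $t\mapsto\Phi_{s,t}^{-1}(y)$ unchanged. Polarity therefore follows once this curve is shown to be a null set. This is a nonlinear version of L\'evy's argument for planar Brownian motion and of its Gaussian extension in \cite{DMX}. For part iii we show that, even at a hitting time, the noise is well behaved on a fixed proportion of scales. On such a scale a bounded shift of the noise produces a large level set.

Section 2 collects what we need about rough paths, Cameron--Martin shifts and privileged coordinates. Section 3 contains the oscillation and density estimates. The two theorems are proved in Section 4.

\section{Preliminary material}

We take $B$ to be the canonical two-sided fractional Brownian motion on $C(\R,\R^d)$. A linear time change only multiplies the $V_i$ by positive constants, so it suffices to prove the theorems for times less than $1$. We write $|A|$ for Lebesgue measure and $\cube$ for the cube $[-1,1]^n$. Constants $c,C>0$ may change from line to line.

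\subsection{Rough paths and differential equations}
The facts in this subsection can be found in \cite[Chapters 9--12 and 15]{FV}. Fix $\alpha\in(\frac14,H)$ with $2\alpha>H$, and put $\theta=\min\{2\alpha,1\}>H$. Rough paths are geometric and $\alpha$-H\"older, with values in the free nilpotent group of step $3$. The homogeneous H\"older norm $\|\bx\|_{\alpha;I}$ is taken in the Carnot--Carath\'eodory distance, so it is subadditive over adjacent intervals. We omit $I$ when $I=[0,1]$. We write $c\bx$ for a dilation of $\bx$, and $T_e\bx$ for its translation by a smooth path $e$.

On a set of full measure, the lifts of a fixed sequence of piecewise linear interpolations of $B$ converge to a rough path $\bb$, locally in every H\"older metric of exponent less than $H$. This set is invariant under addition of smooth paths, and on it $\bb(\omega+e)=T_e\bb(\omega)$. We work on this set throughout. The restriction of $\bb$ to an interval is a function of the increments of $B$ on that interval. For $I=[s,s+h]$ let
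$$\bb^I_{u,v}=h^{-H}\bb_{s+hu,\,s+hv}\quad(0\le u\le v\le1),\qquad R(I)=\|\bb^I\|_\alpha=h^{\alpha-H}\|\bb\|_{\alpha;I}.$$
The law of $\bb^I$ does not depend on $I$, and its support contains the lifts of all smooth paths. The variable $R(I)$ has a Gaussian tail.

For $U_i\in C_b^\infty$ and $b\in[0,1]$, consider on $[0,1]$ the equation
\begin{equation}\label{rde}
dY=\sum_{i=1}^dU_i(Y)d\bx^i+b\,U_0(Y)dt .
\end{equation}
It generates a flow of diffeomorphisms, whose Jacobian we denote by $J_t$. The constants below depend only on bounds for $\|\bx\|_\alpha$ and for finitely many derivatives of the $U_i$ and of the smooth function $f$. We have $|J_t|+|J_t^{-1}|\le C$ and
\begin{equation}\label{displ}
|Y_t-Y_s|+|J_t-J_s|\le C(\|\bx\|_\alpha+b)|t-s|^\alpha .
\end{equation}
For some $\theta'>1$ and all $s<t$, the increment $f(Y_t)-f(Y_s)$ equals
\begin{equation}\label{euler}
\sum_{l=1}^3\sum_{i_1,\dots,i_l=1}^dU_{i_1}\cdots U_{i_l}f(Y_s)\,\bx^{i_1\dots i_l}_{s,t}+b\,U_0f(Y_s)(t-s)+O(|t-s|^{\theta'}).
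\end{equation}
In particular, for $s,t$ in either order,
\begin{equation}\label{euler1}
f(Y_t)-f(Y_s)=\sum_{i=1}^dU_if(Y_s)(x^i_t-x^i_s)+O(|t-s|^\theta).
\end{equation}
The pair $(Y,J^{-1})$ solves an equation of the same type, so these expansions apply to it. Its $i$-th vector field sends the function $J^{-1}W(Y)$ to $J^{-1}[U_i,W](Y)$.

Finally, let $e_1,\dots,e_M$ be smooth paths, and replace $\bx$ by $T_{a\cdot e}\bx$, where $a\cdot e=\sum a_le_l$. The solution is smooth in $a$, and together with its derivatives it depends continuously on the starting point, on $U$ and on $\bx$. For $a$ in a bounded set, the first two derivatives are bounded by constants as above, which now also depend on the total variations of the $e_l$. (To see this, regard $a$ as a state variable and the $e_l$ as further driving paths.) At $a=0$,
\begin{equation}\label{duhamel}
\partial_{a_l}Y_t=J_t\sum_{i=1}^d\int_0^tJ_u^{-1}U_i(Y_u)\,de^i_l(u).
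\end{equation}

\subsection{Cameron--Martin shifts}
For a step function $f$ one has $\EE(\int fdB)^2=c_H\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$; see \cite{PT}. By duality, a path $e$ with $e(0)=0$ whose derivative $\varphi$ is Lipschitz and compactly supported lies in the Cameron--Martin space, and
\begin{equation}\label{CMnorm}
\|e\|^2=c_H'\int|\hat\varphi(\xi)|^2|\xi|^{2H-1}d\xi,\qquad\Big|\int f\varphi\Big|\le\|e\|\,\Big\|\int fdB\Big\|_{L^2}.
\end{equation}
Let $B(e)$ be the associated Gaussian variable, of variance $\|e\|^2$. For every event $E$,
\begin{equation}\label{CM}
\PP(E)=\EE\big[\1_E(\omega+e)\exp\big(-B(e)-\tfrac12\|e\|^2\big)\big].
\end{equation}
For $0\le s<t$, let $\sS(s,t)$ be the space of smooth paths $e$ with $e(0)=0$ whose derivative has compact support in $(s,t)$. Such a shift changes $\bb$ neither on $[0,s]$ nor on $[t,\infty)$. For $e\in\sS(0,1)$ put $e^{t,j}(u)=2^{-jH}e(2^j(u-t))$. If $j\le l$, then \eqref{CMnorm} gives
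\begin{equation}\label{orth}
|\langle e^{t,j},e^{t,l}\rangle|\le C2^{-(j+l)H}\int|\hat\varphi(2^{-j}\xi)||\xi|^{2H-1}d\xi\le C2^{-(l-j)H}.
\end{equation}

The noise at different scales is nearly independent, in the following sense.

\begin{lemma}\label{decouple}
Let $I^t_j=[t+2^{-j},t+2^{1-j}]$. There is $\Lambda<\infty$, depending only on $H$, such that for all $t,N$ and all measurable $f_j\ge0$,
$$\EE\prod_{j=1}^Nf_j(\bb^{I^t_j})\le\prod_{j=1}^N\big\|f_j(\bb^{[0,1]})\big\|_{L^\Lambda}.$$
\end{lemma}

\begin{proof}
We use \cite[Theorem 1(i)]{CDP}. It states that if $G_1,\dots,G_N$ are jointly Gaussian centered vectors whose covariance matrix is at most $\Lambda$ times its block diagonal part, then $\EE\prod f_j(G_j)\le\prod\|f_j(G_j)\|_{L^\Lambda}$. Martingale convergence and truncation extend this to countable families $G_j$. It therefore suffices to prove that $\operatorname{Var}\sum\xi_j\le\Lambda\sum\operatorname{Var}\xi_j$ when $\xi_j=\int g_jdB$ and $g_j$ is a step function on $I^t_j$. We may assume $d=1$.

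Extending $\varphi$ outside $I$, and using \eqref{CMnorm} and scaling, we have for a step function $g$ on an interval $I$
$$\Big|\int g\varphi\Big|\le C|I|^{1-H}\Big\|\int gdB\Big\|_{L^2}\sup_I\big(|\varphi|+|I||\varphi'|\big).$$
If $l\ge j+2$, then $\EE\xi_j\xi_l=H(2H-1)\iint g_j(u)g_l(v)|u-v|^{2H-2}dudv$, with $|u-v|\ge2^{-j-1}$ on the domain of integration. Applying the last bound in $v$ and then in $u$ gives
$$|\EE\xi_j\xi_l|\le C2^{-(l-j)(1-H)}\|\xi_j\|_{L^2}\|\xi_l\|_{L^2}.$$
For $l=j,j+1$ this holds by the Cauchy--Schwarz inequality. Summing over $j$ and $l$ proves the claim.
\end{proof}

\subsection{Privileged coordinates}\label{priv}
This construction is classical \cite{Be,BS}. We include the proof because we need real weights and uniform bounds.

Given $\nu_0,\nu_1\ge1$, assign weight $1$ to $V_1,\dots,V_d$, weight $\nu_0$ to $V_0$, and weight $\nu_1$ to the coordinate fields $\partial_1,\dots,\partial_n$. We call this the system $(\nu_0,\nu_1)$. A \emph{bracket} is a right-nested Lie bracket of one or more of these generators, and its weight is the sum of their weights. Brackets $W_1,\dots,W_n$ of weights $w_1\le\dots\le w_n$ form an \emph{adapted frame} at $z$ if they are a basis at $z$ and, for each $w$, every bracket of weight at most $w$ lies at $z$ in the span of the $W_j(z)$ with $w_j\le w$. Adapted frames exist. The weights $w_j=w_j(z)\le\nu_1$ do not depend on the frame. They take finitely many values, and they are upper semicontinuous in $z$ because ranks are lower semicontinuous. Put $q_j=w_1+\dots+w_j$.

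A \emph{piece} is a compact set $K$ with a frame that is adapted at all its points. The set where a given frame is adapted is locally closed, so countably many pieces cover $\R^n$. For $z\in K$ let
$$\psi_z(u)=e^{u_nW_n}\circ\dots\circ e^{u_1W_1}(z),\qquad\delta_\lambda u=(\lambda^{w_1}u_1,\dots,\lambda^{w_n}u_n).$$
The maps $\psi_z$ are diffeomorphisms on a fixed ball around $0$, with bounds uniform in $z\in K$. For a bracket $W$ of weight $w$ set $W^{z,\lambda}=\lambda^w(\psi_z\circ\delta_\lambda)^*W$. This operation commutes with brackets, and $W_j^{z,\lambda}(0)=\partial_j$.

\begin{lemma}\label{coord}
Let $z\in K$, and let $x_1,\dots,x_n$ be the components of $\psi_z^{-1}$.
\begin{itemize}
\item[(a)] If $P$ is a product of brackets of total weight less than $w_j$, then $Px_j(z)=0$.
\item[(b)] On any fixed ball, each derivative of $W^{z,\lambda}$ is bounded uniformly in $z\in K$ and in small $\lambda$. As $\lambda\to0$, $W^{z,\lambda}$ converges with all its derivatives to a polynomial field whose $j$-th component is $\delta$-homogeneous of degree $w_j-w$.
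\end{itemize}
\end{lemma}

\begin{proof}
Write $W^\beta=W_1^{\beta_1}\cdots W_n^{\beta_n}$, so that $\partial^\beta(f\circ\psi_z)(0)=W^\beta f(z)$. We claim that if $P$ has weight $v$, then $f\mapsto Pf(z)$ is a linear combination of the functionals $f\mapsto W^\beta f(z)$ with $\sum\beta_iw_i\le v$. Use induction on the number of factors. Exchanging two adjacent factors changes $P$ by shorter products of the same weight. Since we evaluate at $z$, the leftmost factor may be replaced by a combination of frame fields of no larger weight. Move each factor to the left in turn, replace it, and finally reorder. This proves the claim. Now $W^\beta x_j(z)=0$ unless $W^\beta=W_j$, and (a) follows.

The $j$-th component of $W^{z,\lambda}$ is $\lambda^{w-w_j}g(\delta_\lambda u)$, where $g=(Wx_j)\circ\psi_z$. By (a), $\partial^\beta g(0)=W^\beta Wx_j(z)$ vanishes when $\sum\beta_iw_i<w_j-w$. Taylor's formula gives (b).
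\end{proof}

Fix $\nu<1/H$ such that $[\nu,1/H)$ contains no integer. Then $\nu>1$ and $1+\nu>1/H$. \emph{Unless another system is named, we use the system $(\nu,\nu)$.} In it,
\begin{equation}\label{weights}
w_j(z)=\min\{l_j(z),\nu\},\qquad l_j(z)=\inf\{l:\dim\cD^l(z)\ge j\}.
\end{equation}
A frame field of weight less than $\nu$ is a bracket of $V_1,\dots,V_d$ of length at most $3$. Note also that $Q=l_1+\dots+l_k$.

\section{Oscillation and density estimates}

We begin with two pathwise bounds. The first confines a solution to an anisotropic box.

\begin{lemma}\label{box}
Let $K$ be a piece for a system $(\nu_0,\nu_1)$. There are $C_0\ge1$ and $\lambda_0\in(0,1)$ with the following property. Suppose that a solution of \eqref{sde} on an interval $I$, with any initial value, passes through $z\in K$, and that
$$\lambda_I:=C_0\big(|I|^HR(I)+|I|^{1/\nu_0}\big)\le\lambda\le\lambda_0.$$
Then the solution stays in $\psi_z(\delta_\lambda\cube)$ throughout $I$. For each $j$, this set is covered by $C\lambda^{q_j-jw_j}$ balls of radius $\lambda^{w_j}$.
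\end{lemma}

\begin{proof}
Use the chart $\psi_z\circ\delta_\lambda$ and rescale $I$ to $[0,1]$. The equation becomes \eqref{rde} with $U_i=V_i^{z,\lambda}$, $\bx=\lambda^{-1}|I|^H\bb^I$ and $b=|I|\lambda^{-\nu_0}$. Both $\|\bx\|_\alpha$ and $b$ are at most $1/C_0$. Cut the fields off outside $2\cube$. By Lemma \ref{coord} and \eqref{displ}, a solution through $0$ stays in $\cube$ if $C_0$ is large. For the last assertion, $\delta_\lambda\cube$ is covered by $C\prod_{i\le j}\lambda^{w_i-w_j}$ cubes of side $\lambda^{w_j}$, and $\psi_z$ is Lipschitz.
\end{proof}

If $\nu_0\le1/H$ and $\alpha'<H$, then $\lambda_I\le C(\omega)|I|^{\alpha'}$ for all $I\subset[0,1]$.

\begin{lemma}\label{drift}
Let $K$ be a piece for the system $(4,4)$ on which $V_0\notin\cD^3$. If $\|\bb\|_\alpha\le L$, $X_s\in K$ and $s<t\le\min\{s+h_0,1\}$, then $|X_t-X_s|\ge c(t-s)$. The constants $c,h_0>0$ depend on $K$ and $L$ but not on $\omega,s,t$.
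\end{lemma}

\begin{proof}
Let $z=X_s$. The space $\cD^3(z)$ is the common kernel of the $dx_j(z)$ with $w_j=4$. By compactness, $|V_0x_j(z)|\ge c$ for one such $j$. Take $f=x_j$ in \eqref{euler}. The first sum vanishes by Lemma \ref{coord}(a), and the remainder is $O(|t-s|^{\theta'})$.
\end{proof}

Part (a) of the next lemma is a variant of the Doob--Meyer theorem for rough paths \cite{FS}. Part (b) is a qualitative form of Talagrand's covering by intervals of small oscillation, as used in \cite{DMX}.

\begin{lemma}\label{typical}
Fix $s\in[0,1)$. The following hold almost surely.
\begin{itemize}
\item[(a)] Let $Y$ solve any equation \eqref{rde} with smooth coefficients, $\bx=\bb$ and $b=1$, and let $f$ be any smooth function. For almost every $t$ with $f(Y_t)=0$, we have $U_if(Y_t)=0$ for $i=0,\dots,d$.
\item[(b)] For every $\ep>0$, the interval $[s,1]$ is covered by finitely many compact subintervals $I$ with $|I|\le\ep$, $\sum|I|\le2$ and $\sum|I|R(I)^{1/H}\le\ep$.
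\end{itemize}
\end{lemma}

\begin{proof}
The map $\omega\mapsto2^H\omega(\cdot/2)$ preserves $\PP$. It is mixing, because $\EE[B^i_u\,2^{lH}B^i_{2^{-l}v}]\to0$ as $l\to\infty$. Call $t$ \emph{typical} if the lift of every linear path $u\mapsto u\xi$, $\xi\in\R^d$, is a limit point of the sequence $\bb^{[t,t+2^{-l}]}$. By the ergodic theorem and the support property, each fixed $t$ is a.s.\ typical. Hence, almost surely, almost every $t$ is typical.

(a) Let $t$ be a typical density point of $E=\{t:f(Y_t)=0\}$, and let $\xi=(U_if(Y_t))_{i\ge1}$. By \eqref{euler1}, $h^{-H}f(Y_{t+hu})\to u|\xi|^2$ uniformly in $u\in[0,1]$ along a sequence $h\to0$. If $\xi\ne0$, then $E$ misses $[t+h/2,t+h]$ for small $h$ in this sequence, which is impossible. So $\xi=0$. Iterating, all $U_{i_1}\cdots U_{i_l}f(Y_t)$ with $i_1,\dots,i_l\ge1$ vanish a.e.\ on $E$. Then \eqref{euler} gives $U_0f(Y_t)=0$ at almost every density point of $E$.

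(b) Let $\Pi_l$ be the partition of $[s,1]$ into $2^l$ equal intervals. The sums $\sum_{I\in\Pi_l}|I|R(I)^{2/H}$ have bounded expectations. By Fatou's lemma they are at most some $A(\omega)<\infty$ for infinitely many $l$. Let $\eta>0$. By typicality with $\xi=0$ and Vitali's theorem, finitely many disjoint subintervals with $|I|\le\eta$ and $R(I)\le\eta$ cover $[s,1]$ up to a set of measure less than $\eta$. They contribute at most $\eta^{1/H}$. The remainder is a finite union of intervals. For large $l$ as above, the members of $\Pi_l$ that meet it have total length at most $2\eta$. By the Cauchy--Schwarz inequality they contribute at most $(2\eta A)^{1/2}$. Take $\eta$ small.
\end{proof}

The law of $X_s$ need not have a density, and the next proposition serves as a substitute. It combines the rank argument of Cass and Friz \cite{CF} with the method of finite-dimensional fibres \cite{DLS}. Let $\bar k(z)\ge k(z)$ be the dimension of the span at $z$ of the brackets of $V_0,\dots,V_d$ whose innermost entry is not $V_0$. This function is lower semicontinuous. Call a Borel set $\cN\subset\R^n$ \emph{$j$-negligible} if $|g^{-1}(\cN)|=0$ for every bi-Lipschitz embedding $g$ of a ball of $\R^j$ into $\R^n$.

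\begin{proposition}\label{avoid}
Let $s\in(0,1)$ and $j\ge1$. Let $\cN(\omega)$ be a jointly measurable random set which is a.s.\ $j$-negligible and is unchanged by shifts in $\sS(0,s)$. Then
$$\PP\big(\bar k(X_s)\ge j,\ X_s\in\cN\big)=0 .$$
\end{proposition}

\begin{proof}
Let $T$ be the span of the vectors $J_u^{-1}V_i(X_u)$ with $u\le s$ and $i\ge1$. Suppose $\xi\perp T$. Lemma \ref{typical}(a), applied repeatedly to $(X,J^{-1})$, shows that $\langle\xi,J_u^{-1}W(X_u)\rangle$ vanishes on $[0,s]$ for every bracket $W$ in the definition of $\bar k$. Hence $\dim T\ge\bar k(X_s)$. By \eqref{duhamel}, the derivatives of $X_s$ along a fixed countable $C^1$-dense subset of $\sS(0,s)$ span $J_sT$.

It is thus enough to fix $e_1,\dots,e_j\in\sS(0,s)$ and to show that the event
$$E=\{X_s\in\cN\text{ and }a\mapsto X_s(\omega+a\cdot e)\text{ has rank }j\text{ at }a=0\}$$
is null. An immersion is locally bi-Lipschitz, and $\cN(\omega+a\cdot e)=\cN(\omega)$. Therefore $|\{a\in\R^j:\omega+a\cdot e\in E\}|=0$ a.s. Fubini's theorem and \eqref{CM} give $\PP(E)=0$.
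\end{proof}

We turn to a quantitative bound. For small $\ep>0$, let $\Omega_{\ep,L}$ be the event that $\|\bb\|_{H-\ep}\le L$ and
$$\osc_I\langle\zeta,B\rangle\ge L^{-1}|I|^{H+\ep}\quad\text{for all intervals }I\subset[0,1]\text{ and all unit }\zeta\in\R^d.$$
The second condition is the H\"older roughness of Hairer and Pillai \cite{HP}. We have $\PP(\Omega_{\ep,L})\to1$ as $L\to\infty$. Indeed, $\PP(\sup_{[0,1]}|B^1|\le r)\le\exp(-cr^{-1/H})$ for small $r$, by \cite{MR}. It remains to apply the Borel--Cantelli lemma to the dyadic intervals of length $2^{-l}$ and to a $4^{-l}$-net of unit vectors.

Let $K$ be a piece, $z\in K$ and $\mu\in(0,1]$. On an interval $I$ of length $\mu^{1/H}$, in the chart $\psi_z\circ\delta_\mu$, equation \eqref{sde} takes the form
\begin{equation}\label{zoom}
dY=\sum_{i=1}^dV_i^{z,\mu}(Y)d\bb^i+\mu^{1/H-\nu}V_0^{z,\mu}(Y)dt,
\end{equation}
with $\bb^I$ in place of $\bb$. Let $Y^{z,\mu}_{s,t}$ be the value at time $t$ of the solution of \eqref{zoom} that starts from $0$ at time $s$. Let $\pi_j$ be the projection on the first $j$ coordinates.

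\begin{theorem}\label{density}
Let $K$ be a piece with $w_j<\nu$. There is $\kappa<\infty$ such that, for every small $\ep$ and every $L$, there are $C,h_0>0$ with the following property. Let $0\le s<t\le1$ with $h=t-s\le h_0$, let $\mu\in(0,1]$, and let $z$ be a $K$-valued random variable unchanged by shifts in $\sS(s,t)$. Then $Y^{z,\mu}_{s,t}$ is defined on $\Omega_{\ep,L}$, and for all Borel sets $A\subset\R^j$,
$$\PP\big(\Omega_{\ep,L}\cap\{\pi_jY^{z,\mu}_{s,t}\in A\}\big)\le C\,h^{-Hq_j-\kappa\ep}\,|A|.$$
\end{theorem}

\begin{proof}
Fix $\beta\in(H,\theta)$, and assume $\alpha\le H-\ep$ and $H+\ep\le\beta$. Put $\eta=h^\ep$ and $\lambda=h^{H-2\ep}$. The exponents $c_1,c_2,\dots$ below depend only on $H,\alpha,\beta,n$. We take $h_0$ small enough to absorb constants into powers of $\eta$.

The path $u\mapsto\delta_\lambda^{-1}Y^{z,\mu}_{s,s+hu}$ solves \eqref{rde} with $U_i=V_i^{z,\mu\lambda}$, $\bx=\eta^2\bb^{[s,t]}$ and $b\le h^{1-\nu H}$. Cut the $U_i$ off outside $2\cube$, so that they are uniformly bounded in $C_b^\infty$. Let $Y$ be the solution from $0$ of the resulting equation. On $\Omega_{\ep,L}$,
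\begin{equation}\label{rough}
\|\bx\|_\alpha\le L\eta,\qquad\osc_I\langle\zeta,x\rangle\ge\eta^4|\zeta||I|^\beta\quad(I\subset[0,1],\ \zeta\in\R^d).
\end{equation}
By \eqref{displ}, on this event $Y$ stays in $\cube$, so the cut-off has no effect, and $J_1$ is close to the identity.

\emph{Step 1.} This is a Norris-type argument, as in \cite{HP}. Work on $\Omega_{\ep,L}$ and fix a unit vector $\xi\in\R^j$. For a bracket $W$ of $U_1,\dots,U_d$ of length at most $3$, let
$$g_W(u)=\langle\xi,\pi_jJ_1J_u^{-1}W(Y_u)\rangle.$$
These functions are bounded in $\alpha$-H\"older norm. Apply \eqref{euler1} and \eqref{rough} on an interval of length $\rho\le1$ containing $u$. This gives
$$\eta^4\rho^\beta|g_{[U_i,W]}(u)|\le C(\|g_W\|_\infty+\rho^\theta).$$
Optimizing in $\rho$, we get $\|g_{[U_i,W]}\|_\infty\le C\eta^{-4}\|g_W\|_\infty^{1-\beta/\theta}$. The first $j$ rescaled frame fields are brackets of this kind, and they equal $\partial_1,\dots,\partial_j$ at $0$. So $|g_W(0)|\ge c$ for one of them. Using the inequality at most twice, we find
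$$\max_{1\le i\le d}\|g_{U_i}\|_\infty\ge\eta^{c_1}.$$

\emph{Step 2.} Let $M=\lceil\eta^{-(c_1+1)/\alpha}\rceil$, and let $\chi\ge0$ be a smooth bump in $(0,1)$ of integral $1$. Consider the $dM$ paths $e\in\sS(0,1)$ whose derivative is $M\chi(Mu-l)$ times a basis vector of $\R^d$, with $0\le l<M$. Let $v_e$ be the derivative of $\pi_jY_1$ when $\bx$ is translated along $e$. By \eqref{duhamel}, $\langle\xi,v_e\rangle$ is an average of some $g_{U_i}$ over an interval of length $1/M$. By Step 1, $\max_e|\langle\xi,v_e\rangle|\ge\eta^{c_1}/2$ for every unit $\xi$. Choose $e_1,\dots,e_j$ in turn, each time taking $\xi$ orthogonal to the vectors already chosen. Then $|\det(v_{e_1},\dots,v_{e_j})|\ge\eta^{c_2}$.

\emph{Step 3.} Fix one of the $(dM)^j$ possible tuples $(e_1,\dots,e_j)$. Let $F_\omega(a)$ be the value of $\pi_jY_1$ for the driver $T_{a\cdot e}\bx$. This translation comes from the shift $\omega+a\cdot\tilde e$, where $\tilde e_l(u)=\lambda e_l((u-s)/h)$ belongs to $\sS(s,t)$. Hence $F_{\omega+a\cdot\tilde e}=F_\omega(a+\cdot)$. Also $\|\tilde e_l\|=C\eta^{-2}M^H\le\eta^{-c_3}$. For $A'\subset\R^j$ let
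$$E=\Omega_{\ep,L}\cap\{|\det DF_\omega(0)|\ge\eta^{c_2},\ F_\omega(0)\in A'\},\qquad\rho=\eta^{c_2+c_3+1}.$$
Suppose that $\omega+a_0\cdot\tilde e\in E$ for some $|a_0|\le\rho$. The first two derivatives of $F_\omega$ are then bounded by $C$ on the unit ball around $a_0$. The least singular value of $DF_\omega(a_0)$ is at least $c\eta^{c_2}$. It follows that $F_\omega$ is injective on $\{|a|\le\rho\}$, with Jacobian at least $\eta^{c_2}/2$ in absolute value. Thus, for every $\omega$,
$$|\{a:|a|\le\rho,\ \omega+a\cdot\tilde e\in E\}|\le2\eta^{-c_2}|A'|.$$
Integrate \eqref{CM} over $|a|\le\rho$. The density there is at most $\exp(\rho\sum_l|B(\tilde e_l)|)$, which has bounded expectation. So $\PP(E)\le C\rho^{-j}\eta^{-c_2}|A'|$.

Finally take $A'=\delta_\lambda^{-1}A$, of measure at most $h^{-Hq_j}|A|$, and sum over the tuples. By Step 2 the events $E$ cover the event in the statement.
\end{proof}

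We close the section with a lower bound. Its first step is Krener's accessibility argument \cite{Kr}.

\begin{lemma}\label{steer}
Let $\hat U_1,\dots,\hat U_d$ be complete smooth fields on $\R^n$ satisfying H\"ormander's condition everywhere. Let $\hat U_0=0$ and $R_0\ge1$. There are paths $e_1,\dots,e_M\in\sS(0,1)$, an open ball $A\subset\R^M$, a closed ball $K'\subset\R^n$, an integer $l$ and constants $c,\ep_0>0$ with the following property.

Suppose that $\|U_i-\hat U_i\|_{C^l(K')}\le\ep_0$ for $0\le i\le d$, that $\|\bx\|_\alpha\le\ep_0$, and that $u\in R_0\cube$. For $a\in A$, the solution of \eqref{rde} with $b=1$, started at $u$ and driven by $T_{a\cdot e}\bx$, stays in $K'$. Its endpoint $g(a)$ satisfies
$$|\{a\in A:g(a)\in S\}|\ge c|S|\qquad\text{for all Borel }S\subset R_0\cube .$$
\end{lemma}

\begin{proof}
To a word $(i_1,\dots,i_M)$ associate $G(u,a)=e^{a_M\hat U_{i_M}}\circ\dots\circ e^{a_1\hat U_{i_1}}(u)$. For fixed $u$, choose the word and $a$ so that the rank of $\partial_aG$ is as large as possible. The image of a small neighborhood of $a$ is then a submanifold. Every $\hat U_i$ is tangent to it, since otherwise appending $i$ would raise the rank. By H\"ormander's condition the rank is $n$. By the Chow--Rashevskii theorem we can append further flows so as to reach any given $v$, and the rank remains $n$.

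For a given word, the existence of a regular solution $a$ of $G(u,a)=v$ is an open condition on $(u,v)$. So finitely many words, with bounded parameters, serve all $(u,v)\in(R_0\cube)^2$. Concatenating them, we obtain one word and one ball $A$ that serve all these pairs.

Fix such a pair and a regular solution $a_0\in A$. Choose a linear map $\pi:\R^M\to\R^{M-n}$ such that $(G(u,\cdot),\pi)$ has invertible derivative at $a_0$. By the inverse function theorem there are neighborhoods $O$ of $v$ and $O'$ of $\pi a_0$ such that $(g,\pi)(A)\supset O\times O'$ for every $g$ close to $G(u,\cdot)$ in $C^1(A)$. Since $(g,\pi)$ is Lipschitz, $|g^{-1}(S)|\ge c|S\cap O|$. By compactness, $|g^{-1}(S)|\ge c|S|$ for all $S\subset R_0\cube$ whenever $g$ is within a fixed $C^1$-distance of some $G(u,\cdot)$ with $u\in R_0\cube$.

Let the derivative of $e_r$ be a bump of integral $1$ in $(\frac{r-1}M,\frac rM)$, in the direction $i_r$. For $U=\hat U$ and $\bx=0$ the endpoint is $G(u,a)$. Let $K'$ contain all these trajectories well inside its interior. The continuity of the solution and of its $a$-derivative in $(U,\bx)$ finishes the proof.
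\end{proof}

\section{Fractal dimensions of the solution}

We use the following facts from \cite{Ma}. The Hausdorff, packing and upper box dimensions satisfy $\dimh\le\dimp\le\dimb$, and the first two are stable under countable unions. A set has Hausdorff dimension at least $\gamma$ if it carries a nonzero finite measure $\sigma$ with finite energy $\mathcal E_\gamma(\sigma)=\iint|u-v|^{-\gamma}\sigma(du)\sigma(dv)$.

\subsection{Dimension of the sample paths}
Since $H>\frac14$, we have $(m+2)H>1$ for $m\ge2$. It follows from \eqref{Delta} that
$$\min\{m,1/H\}\le\Delta\le\min\{m+1,1/H\}.$$
The conditions in the second and third lines of \eqref{Delta} are open on a set where $m$ is constant. Hence $\Delta$ is lower semicontinuous. It takes finitely many values.

The next lemma explains why long brackets do not appear in \eqref{Delta}. Call $z$ \emph{regular} if the following holds: whenever $m(z)\le1$ or $\cD^2(z)=\cD^1(z)$, we have $\cD^\infty(z)=\cD^1(z)$, and if in addition $V_0(z)\in\cD^1(z)$, then $\cL(z)=\cD^1(z)$.

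\begin{lemma}\label{regular}
Almost surely, $X_t$ is regular for almost every $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{typical}(a) to the components of all exterior products of brackets. For almost every $t$, any such product that vanishes at $z=X_t$ also has vanishing Lie derivatives along $V_0,\dots,V_d$ at $z$. Fix such a $z$. If $m=m(z)=0$, it is regular, because brackets of fields vanishing at $z$ vanish at $z$. Otherwise we may assume that $\Xi=V_1\wedge\dots\wedge V_m$ is nonzero at $z$. For a bracket $W$ with $W(z)\in\cD^1(z)$, the product $\Xi\wedge W$ vanishes at $z$, and so
$$(\operatorname{Lie}_{V_i}\Xi)\wedge W+\Xi\wedge[V_i,W]=0\quad\text{at }z .$$
Call $i$ \emph{tangent} if $[V_i,V_r](z)\in\cD^1(z)$ for $1\le r\le m$. For tangent $i$ the first term vanishes, so $[V_i,W](z)\in\cD^1(z)$.

If $\cD^2(z)=\cD^1(z)$, all $i\ge1$ are tangent. If $m=1$, then $1$ is tangent, and taking $W=V_i$ shows again that all $i\ge1$ are tangent. In both cases induction on the length gives $\cD^\infty(z)=\cD^1(z)$. If also $V_0(z)\in\cD^1(z)$, taking $W=V_0$ shows that $0$ is tangent. The same induction gives $\cL(z)=\cD^1(z)$.
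\end{proof}

\begin{theorem}\label{upper}
Almost surely, $\dimp X(I)\le\max_{t\in I}\Delta(X_t)$ for all compact intervals $I\subset[0,1]$ of positive length.
\end{theorem}

\begin{proof}
Consider a system with $\nu_0\le1/H$. Let $\phi_z$ be the piecewise linear function on $[0,n]$ with $\phi_z(j)=q_j(z)$, where $q_0=0$. Put
$$D(z)=\max\{\gamma\in[0,n]:\phi_z(\gamma)\le1/H\}.$$
Near $z$ the weights can only decrease, so $D\ge D(z)$ on a neighborhood of $z$. On a piece $K$ the function $D$ is constant, and we claim that $\dimb(X([0,1])\cap K)\le D$.

We may assume $j-1\le D<j\le n$, so that $D=j+(1/H-q_j)/w_j$. Let $\alpha'<H$. Divide $[0,1]$ into intervals of length $h$, and apply Lemma \ref{box} with $\lambda=C(\omega)h^{\alpha'}$ to those in which $X$ visits $K$. The set $X([0,1])\cap K$ is covered by $C\lambda^{q_j-jw_j-1/\alpha'}$ balls of radius $\lambda^{w_j}$. Letting $\alpha'\uparrow H$ proves the claim.

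Let $D_\nu$ and $D'_N$ be the functions $D$ for the systems $(\nu,\nu)$ and $(1,N)$. By countable stability, $\dimp X(I)\le\max_{t\in I}\min\{D_\nu,D'_N\}(X_t)$. The maximum is attained on a relatively open subset of $I$. By Lemma \ref{regular} it is attained at a regular point $z=X_t$. Let $m=m(z)$.

All weights are at least $1$, so $D_\nu\le\min\{n,1/H\}$. This equals $\Delta(z)$ if $mH\ge1$ or $m=n$. Otherwise, in either system,
$$D(z)\le m+\frac{1/H-m}{w_{m+1}(z)}.$$
If $\cD^2(z)\ne\cD^1(z)$, then $m\ge2$ by regularity, and $w_{m+1}=2$ in the first system. The bound is then $\Delta(z)$. If $\cD^2(z)=\cD^1(z)$, then $w_{m+1}=\nu$ in the first system, and the bound tends to $m+1-mH$ as $\nu\uparrow1/H$. If moreover $V_0(z)\in\cD^1(z)$, then $w_{m+1}=N$ in the second system, and the bound tends to $m$ as $N\to\infty$. In all cases $\min\{D_\nu,D'_N\}(z)\le\Delta(z)+o(1)$, uniformly over regular $z$.
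\end{proof}

\begin{theorem}\label{lower}
Almost surely, $\dimh X(I)\ge\max_{t\in I}\Delta(X_t)$ for all compact intervals $I\subset[0,1]$ of positive length.
\end{theorem}

\begin{proof}
On a piece $K$ the rank $m$ is constant. We consider pairs $(K,\gamma_0)$ of three types.
\begin{itemize}
\item[(A)] $\gamma_0=\min\{m,1/H\}$.
\item[(B)] $2\le m<1/H$, $w_{m+1}=2$, and $\gamma_0=m+(1-mH)/(2H)$.
\item[(C)] $m<1/H$, $K$ also satisfies the hypothesis of Lemma \ref{drift}, and $\gamma_0=m+1-mH$.
\end{itemize}
There is a countable family of such pairs such that each regular point $z$ belongs to some $K$ with $\gamma_0=\Delta(z)$. Fix a pair with $\gamma_0>0$, and let $0<\gamma<\gamma'<\gamma_0$ with $\gamma'$ close to $\gamma_0$. For $h=t-s\le h_0$ set
$$p(r)=\PP\big(\Omega_{\ep,L},\ X_s\in K,\ |X_t-X_s|\le r\big).$$
Apply Theorem \ref{density} with $\mu=1$, taking $z=X_s$ if $X_s\in K$ and a fixed point of $K$ otherwise. The charts $\psi_z$ are uniformly bi-Lipschitz. Hence $p(r)\le Ch^{-\kappa\ep}r^jh^{-Hq_j}$ for $j=m$, and also for $j=m+1$ in case (B). For $j=0$ this is trivial. In case (C), Lemma \ref{drift} gives $p(r)=0$ for $r<ch$. Interpolating, we get $p(r)\le Cr^{\gamma'}h^{-b-\kappa\ep}$, where
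$$b=H\gamma',\qquad b=mH+2H(\gamma'-m),\qquad b=mH+\gamma'-m$$
in the three cases. In each case $b<1$. Choose $\ep$ with $b+\kappa\ep<1$. Then
$$\EE\big[\1_{\Omega_{\ep,L}}\1_K(X_s)|X_t-X_s|^{-\gamma}\big]\le C|t-s|^{-b-\kappa\ep},$$
which is integrable. Thus, almost surely on $\Omega_{\ep,L}$, for every rational interval $I'$ of length at most $h_0$, the image under $X$ of Lebesgue measure on $I'\cap X^{-1}(K)$ has finite $\gamma$-energy. Let $L\to\infty$ and $\gamma\uparrow\gamma_0$. Almost surely, $\dimh X(I)\ge\gamma_0$ for every $I$ with $|I\cap X^{-1}(K)|>0$.

The times in $I$ at which $\Delta(X_t)$ is maximal form a nonempty relatively open set. At almost all of them $X_t$ is regular. So $|I\cap X^{-1}(K)|>0$ for some pair with $\gamma_0=\max_I\Delta(X_t)$.
\end{proof}

Theorem \ref{th:range} follows from Theorems \ref{upper} and \ref{lower}. It also applies to $(t,X_t)$, whose drift never lies in the span of the other fields. This gives the dimension of the graph.

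\begin{corollary}
Almost surely, the graph of $X$ over $[0,1]$ has Hausdorff and packing dimension $\max_{t\le1}\Delta^{\rm gr}(X_t)$. Here $\Delta^{\rm gr}=\Delta$ in the first two cases of \eqref{Delta}, and $\Delta^{\rm gr}=1+m(1-H)$ otherwise.
\end{corollary}

\subsection{Dimension of the level sets}
We start with the upper bound, which includes the critical case. The weights are those of \eqref{weights} at $y$.

\begin{lemma}\label{levelupper}
Let $1\le j\le\bar k(y)$. If $Hq_j\ge1$, then $L_y=\varnothing$ a.s. If $Hq_j<1$, then $\dimp L_y\le1-Hq_j$ a.s.
\end{lemma}

\begin{proof}
If $X_t=y$ with $0<t<1$, then $\bar k(X_s)\ge j$ for all rational $s<t$ close to $t$. It therefore suffices to fix $s\in(0,1)$ and to study $L_y\cap[s,1]$ on the event $\{\bar k(X_s)\ge j\}$. Let $Z_t=\Phi_{s,t}^{-1}(y)$ for $t\in[s,1]$. This curve is unchanged by shifts in $\sS(0,s)$, and
$$L_y\cap[s,1]=\{t:Z_t=X_s\}.$$
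Let $I=[u,v]\subset[s,1]$ be short and let $t\in I$. By Lemma \ref{box}, $\Phi_{u,t}^{-1}(y)\in\psi_y(\delta_{\lambda_I}\cube)$. Also $Z_t=\Phi_{s,u}^{-1}(\Phi_{u,t}^{-1}(y))$, and $\Phi_{s,u}^{-1}$ is Lipschitz uniformly in $u$. So $Z(I)$ is covered by $C(\omega)\lambda_I^{q_j-jw_j}$ balls of radius $\lambda_I^{w_j}$. For any bi-Lipschitz embedding $g$ of a ball of $\R^j$ we obtain
\begin{equation}\label{content}
|g^{-1}(Z(I))|\le C(\omega,g)\,\lambda_I^{q_j}.
\end{equation}

Suppose $Hq_j\ge1$. For the cover of Lemma \ref{typical}(b),
$$\sum\lambda_I^{q_j}\le C\sum\big(|I|R(I)^{1/H}+|I|^{1/(\nu H)}\big)\le C\big(\ep+\ep^{1/(\nu H)-1}\big),$$
which tends to $0$ with $\ep$. Hence $Z([s,1])$ is $j$-negligible. By Proposition \ref{avoid}, it a.s.\ does not contain $X_s$ on our event.

Suppose $Hq_j<1$. Let $\gamma>1-\alpha'q_j$ with $\alpha'<H$. Let $N_l(z)$ be the number of intervals $I$ in the partition of $[s,1]$ into $2^l$ equal parts for which $z\in Z(I)$. By \eqref{content}, $\int N_l(g(a))da\le C2^{l(1-\alpha'q_j)}$. Hence the set $\{z:\sum_l2^{-l\gamma}N_l(z)=\infty\}$ is $j$-negligible. By Proposition \ref{avoid}, $N_l(X_s)=O(2^{l\gamma})$, and so $\dimb(L_y\cap[s,1])\le\gamma$. Let $\gamma\downarrow1-Hq_j$.
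\end{proof}

For the lower bound, assume that $QH<1$, that $k=k(y)\ge1$, and that $y$ lies on a leaf. By uniqueness, a solution that reaches $y$ then follows the equation restricted to the leaf, as long as it stays in a chart of the leaf around $y$. Extend the restricted fields from this chart to $C_b^\infty$ fields on $\R^k$. They satisfy H\"ormander's condition at $y$, with the same $l_1,\dots,l_k$. Since $l_k\le Q<1/H$, we have $w_k<\nu$ and $q_k=Q$.

We apply Sections \ref{priv} and 3 to these fields, with the piece $\{y\}$. From now on $\cube=[-1,1]^k$, the chart $\psi=\psi_y$ takes values in the leaf, and $V_i^\mu=V_i^{y,\mu}$. Fix $0<\gamma<1-QH$.

The next lemma says that many starting points lead to a large level set, uniformly in the scale. Its last step is the slicing argument of Marstrand and Mattila \cite[Chapter 10]{Ma}.

\begin{lemma}\label{fat}
For each $p>0$ there are $c,\mu_0>0$ and measurable sets $\Gamma_\mu$ of rough paths on $[0,1]$, $0<\mu\le\mu_0$, such that $\PP(\bb^{[0,1]}\in\Gamma_\mu)\ge1-p$ and the following holds. For each driver in $\Gamma_\mu$ there is a Borel set $S\subset\cube$ with $|S|\ge c$ such that every solution of \eqref{zoom} started in $S$ has, before leaving $\cube$, a set of zeros of Hausdorff dimension at least $\gamma$.
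\end{lemma}

\begin{proof}
Cut the fields off outside $2\cube$, and let $\Psi$ be the resulting flow. Choose $\ep$ with $\gamma+QH+\kappa\ep<1$, and $L$ with $\PP(\Omega_{\ep,L})\ge1-p/2$. Take $h_0<1$ as in Theorem \ref{density}, and so small that on $\Omega_{\ep,L}$ solutions move by less than $1$ in time $h_0$. Put $Z_t=\Psi_{0,t}^{-1}(0)$ for $t\le h_0$. On $\Omega_{\ep,L}$, for $s<t$,
$$|Y^{y,\mu}_{s,t}|=|\Psi_{0,t}(Z_s)-\Psi_{0,t}(Z_t)|\le C|Z_s-Z_t|.$$
Let $v_r$ be the volume of a ball of radius $r$ in $\R^k$, and set
$$\mathcal I_r=v_r^{-1}\int_0^{h_0}\!\!\int_0^{h_0}\1_{\{|Z_t-Z_s|\le2r\}}|t-s|^{-\gamma}dsdt .$$
Theorem \ref{density} gives $\EE[\1_{\Omega_{\ep,L}}\mathcal I_r]\le C$, uniformly in $r$ and $\mu$. By Fatou's lemma there is $C_1$, independent of $\mu$, such that $\Omega_{\ep,L}\cap\{\liminf_l\mathcal I_{1/l}<C_1\}$ has probability at least $1-p$. This event defines $\Gamma_\mu$.

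On this event, fix a sequence $r\to0$ with $\mathcal I_r\le C_1$. Let $\sigma_{z,r}(dt)=v_r^{-1}\1_{\{|Z_t-z|\le r\}}dt$ on $[0,h_0]$, and let $f_r(z)$ be its mass. Then
$$\int f_r(z)^2dz\le\int\mathcal E_\gamma(\sigma_{z,r})dz\le\mathcal I_r\le C_1.$$
The measures $f_r\,dz$ converge weakly to the occupation measure of $Z$. The latter therefore has a density $f$ with $\int f^2\le C_1$. It has mass $h_0$ and is carried by $\cube$, so $|\{f>0\}\cap\cube|\ge h_0^2/C_1$.

Apply Lebesgue's differentiation theorem to the images under $Z$ of $\varphi(t)dt$, for a countable dense set of continuous $\varphi$ containing $1$. For almost every $z$, the $\sigma_{z,r}$ converge weakly to a measure $\sigma_z$ of mass $f(z)$ carried by $Z^{-1}(z)$. By Fatou's lemma and lower semicontinuity, $\mathcal E_\gamma(\sigma_z)<\infty$ for almost every $z$. So $\dimh Z^{-1}(z)\ge\gamma$ for almost every $z$ with $f(z)>0$. Finally, $Z^{-1}(z)$ is the zero set in $[0,h_0]$ of the solution started at $z$, and this solution stays in $\cube$ up to time $h_0$.
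\end{proof}

\begin{lemma}\label{levellower}
Let $s\in(0,1)$ and $\tau=\inf\{t\ge s:X_t=y\}$. The event
$$F=\{\tau<1,\ \dimh(L_y\cap[\tau,\tau+\rho])<\gamma\text{ for some }\rho>0\}$$
has probability zero.
\end{lemma}

\begin{proof}
Hausdorff dimension is a Borel function of a compact set \cite{MM}, so $F$ is measurable. Put $h_j=2^{-j}$ and $\mu_j=h_j^H$. For large $N$ we consider the $2^{4N}$ grid points $t\in h_{4N}\mathbb Z\cap(0,1]$ and the $N$ scales $N<j\le2N$. We shall define three conditions on $(t,j)$. With probability tending to $1$, for all grid points $t$ at once, each condition will fail for at most $N/6$ scales. No constant depends on $N$.

\emph{Step 1: size of the noise.} The first condition is
\begin{equation}\label{G1}
h_j^{\alpha-H}\|\bb\|_{\alpha;[t-h_{4N},\,t+h_j]}\le C_1 .
\end{equation}
By subadditivity, the left side is at most
$$h_{2N}^{\alpha-H}\|\bb\|_{\alpha;[t-h_{4N},\,t+h_{4N}]}+\sum_{l=j+1}^{4N}2^{-(l-j)(H-\alpha)}R(I^t_l).$$
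The first term tends to $0$ uniformly in $t$, because $\bb$ is H\"older of an order greater than $(H+\alpha)/2$. The sum of the second term over $j$ is at most $C\sum_{l=1}^{4N}R(I^t_l)$. By Lemma \ref{decouple}, $\EE\exp\sum_{l=1}^{4N}R(I^t_l)\le C^N$. For a large constant $C'$, the last sum thus exceeds $C'N$ with probability at most $2^{-5N}$. A union bound over $t$ shows that a large $C_1$ has the required property.

\emph{Step 2: a target.} The second condition is
\begin{equation}\label{G2}
\bb^{I^t_j}\in\Gamma_{\mu_j}.
\end{equation}
By Lemma \ref{decouple}, for fixed $t$ it fails for more than $N/6$ scales with probability at most $2^Np^{N/(6\Lambda)}$. We fix $p$ in Lemma \ref{fat} so that this is at most $2^{-5N}$.

\emph{Step 3: controls.} Let $\hat V_i=\lim_{\mu\to0}V_i^\mu$ for $i\ge1$. By Lemma \ref{coord}, each component of $\hat V_i$ depends only on variables of lower weight, so these fields are complete. They satisfy H\"ormander's condition at $0$, and hence everywhere by homogeneity. Apply Lemma \ref{steer} to them with $R_0=(2C_0(C_1+1))^3$, where $C_0$ comes from Lemma \ref{box}. We obtain $e_1,\dots,e_M$, $A$ and $\ep_0$. Choose $\eta\in(0,1)$ with $C_1\eta^\alpha\le\ep_0$, and put $\bar e_l(u)=e_l((u-1+\eta)/\eta)$. The third condition is
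\begin{equation}\label{G3}
\sum_{l=1}^M|B(\bar e_l^{\,t,j})|\le C_2 .
\end{equation}
By \eqref{orth}, every sum $\sum_{j,l}\pm B(\bar e_l^{\,t,j})$ has variance at most $CN$. Summing over the signs gives $\EE\exp\sum_{j,l}|B(\bar e_l^{\,t,j})|\le C^N$. As in Step 1, a large $C_2$ has the required property.

\emph{Step 4: choice of a scale.} Let $G_{t,j}$ be the event that \eqref{G1}--\eqref{G3} hold. The events $F_t=F\cap\{t-h_{4N}\le\tau<t\}$ partition $F$. With probability tending to $1$, for every $t$, at least half of the events $G_{t,j}$ occur. Averaging over $j$, we find for each large $N$ a deterministic scale $j$ with
\begin{equation}\label{scale}
\sum_t\PP(F_t\cap G_{t,j})\ge\tfrac14\PP(F).
\end{equation}

\emph{Step 5: shifting the noise.} Let $E_N=\{\dimh(L_y\cap[\tau,\tau+2^{1-N}])\ge\gamma\}$, and fix $\omega\in F_t\cap G_{t,j}$. By \eqref{G1}, Lemma \ref{box} applies on $[\tau,t+h_j]$ with $\lambda=2C_0(C_1+1)\mu_j$. So on this interval $X$ stays in $R_0\cube$, when read in the chart $\psi\circ\delta_{\mu_j}$.

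Rescale $I^*=[t+(1-\eta)h_j,t+h_j]$ to $[0,1]$. In this chart the equation on $I^*$ has fields $V_i^{\mu_j}$, drift $\eta\mu_j^{1/H-\nu}V_0^{\mu_j}$, and a driver of norm at most $C_1\eta^\alpha\le\ep_0$. For large $N$, Lemma \ref{steer} applies. The shift $\omega+a\cdot\bar e^{\,t,j}$ translates this driver by $a\cdot e$. It changes the noise neither before $I^*$ nor on the next interval $I^t_j$. Let $S$ be the set given by \eqref{G2} and Lemma \ref{fat}. For a set of $a\in A$ of measure at least $c$, the shifted solution is in $S$ at time $t+h_j$. Its level set in $I^t_j$ then has dimension at least $\gamma$.

The event $F_t$ depends only on the path up to time $t$, so the shift preserves it and preserves $\tau$. Also $I^t_j\subset[\tau,\tau+2^{1-N}]$. Hence
$$|\{a\in A:\omega+a\cdot\bar e^{\,t,j}\in F_t\cap E_N\}|\ge c .$$
Integrate \eqref{CM} over $a\in A$. By \eqref{G3} and \eqref{orth}, the density is bounded below on $G_{t,j}$. We obtain $\PP(F_t\cap E_N)\ge c\,\PP(F_t\cap G_{t,j})$. Together with \eqref{scale}, this gives
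$$\PP(F\cap E_N)\ge c\,\PP(F)\qquad\text{for all large }N.$$
By the definition of $F$, the events $F\cap E_N$ decrease to the empty set. Hence $\PP(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
Write $k=k(y)$. If $k\ge1$, then $l_1=1$, because brackets of fields vanishing at $y$ vanish at $y$.

i. Here $Q>1$, so $k\ge2$. By \eqref{weights}, either $q_k=Q$ or $q_k\ge1+\nu$. In both cases $Hq_k\ge1$, and Lemma \ref{levelupper} applies with $j=k$.

ii. If $V_0(y)\notin\cD^\infty(y)$, Lemma \ref{drift} with $K=\{y\}$ shows that the points of $L_y\cap(0,1]$ are uniformly separated. Otherwise $k\ge1$, and some bracket of $V_0,\dots,V_d$ of length at least $2$ lies outside $\cD^\infty(y)$. Up to sign, its innermost entry is not $V_0$. So $\bar k(y)\ge k+1$. Since $q_{k+1}\ge1+\nu>1/H$, Lemma \ref{levelupper} shows that $L_y$ is a.s.\ empty.

iii. If $k=0$, then $Q=0$ and the upper bound is trivial. In this case a leaf is a common zero of $V_0,\dots,V_d$, and $L_y$ is empty or equal to $(0,\infty)$. If $k\ge1$, then $q_k=Q$, and Lemma \ref{levelupper} gives the upper bound. If an open interval $I\subset(0,1)$ meets $L_y$, then for some rational $s\in I$ the time $\tau$ of Lemma \ref{levellower} lies in $I$. Applying that lemma for all rational $s$ and $\gamma$ gives the lower bound.

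iv. Here $k=n$. Choose $[s,s+h]$ inside the given interval with $\mu=h^H\le\mu_0$, taking $p=\frac12$ in Lemma \ref{fat}. With probability at least $\frac12$, there is a set $\psi(\delta_\mu S)$ of positive measure, depending only on the noise on $[s,s+h]$, from which the solution reaches $y$ during $[s,s+h]$. Choose $R_0$ such that $\psi(\delta_\mu\cube)\subset R_0\cube$ and $\PP(X([0,s])\subset R_0\cube)>\frac34$. Apply Lemma \ref{steer} with $\hat U_i=V_i$. Choose $\eta<s$ such that $\|\eta V_0\|_{C^l}\le\ep_0$ and $\PP(\eta^\alpha\|\bb\|_{\alpha;[0,s]}\le\ep_0)>\frac34$.

The three events occur together with positive probability. When they do, Lemma \ref{steer}, used on $[s-\eta,s]$, gives a set of parameters $a$ of positive measure for which the shifted solution lies in $\psi(\delta_\mu S)$ at time $s$. Fubini's theorem and \eqref{CM} yield $\PP(L_y\cap[s,s+h]\ne\varnothing)>0$.
\end{proof}

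\begin{example}\label{ex}
The leaf hypothesis in part iii cannot be replaced by $\cL(y)=\cD^\infty(y)$. Let $n=2$, $d=1$, $V_1=\partial_1$ and $V_0=f(z_1)\partial_2$, where $f\in C_b^\infty$ vanishes on $(-\infty,0]$ and is positive elsewhere. Take $x=(-1,0)$ and $y=0$. Then $\cL(y)=\cD^\infty(y)$ and $Q=1$, while
$$L_y=\Big\{t:B_t=1=\max_{u\le t}B_u\Big\}.$$
This set contains the first passage time of $B$ at $1$. By scaling, $\PP(\max_{u\le t}B_u=1)=0$ for all but countably many $t$. Hence $L_y$ a.s.\ has no second point.
\end{example}

\begin{thebibliography}{99}

\bibitem{BTW} Z. Balogh, J. Tyson, B. Warhurst, Sub-Riemannian vs.\ Euclidean dimension comparison and fractal geometry on Carnot groups, \emph{Adv. Math.} 220 (2009).

\bibitem{BNOT} F. Baudoin, E. Nualart, C. Ouyang, S. Tindel, On probability laws of solutions to differential systems driven by a fractional Brownian motion, \emph{Ann. Probab.} 44 (2016).

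\bibitem{Be} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem{BS} R. M. Bianchini, G. Stefani, Graded approximations and controllability along a trajectory, \emph{SIAM J. Control Optim.} 28 (1990).

\bibitem{CF} T. Cass, P. Friz, Densities for rough differential equations under H\"ormander's condition, \emph{Ann. of Math.} 171 (2010).

\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer, S. Tindel, Smoothness of the density for solutions to Gaussian rough differential equations, \emph{Ann. Probab.} 43 (2015).

\bibitem{CDP} W.-K. Chen, N. Dafnis, G. Paouris, Improved H\"older and reverse H\"older inequalities for Gaussian random vectors, \emph{Adv. Math.} 280 (2015).

\bibitem{CQ} L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).

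\bibitem{DMX} R. Dalang, C. Mueller, Y. Xiao, Polarity of points for Gaussian random fields, \emph{Ann. Probab.} 45 (2017).

\bibitem{DLS} Yu. Davydov, M. Lifshits, N. Smorodina, \emph{Local Properties of Distributions of Stochastic Functionals}, Amer. Math. Soc., 1998.

\bibitem{FS} P. Friz, A. Shekhar, Doob--Meyer for rough paths, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013).

\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.

\bibitem{GOT} X. Geng, C. Ouyang, S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, \emph{Ann. Probab.} 50 (2022).

\bibitem{GW} X. Geng, S. Wang, Hitting probabilities for hypoelliptic differential equations driven by fractional Brownian motion, arXiv:2512.07202.

\bibitem{HP} M. Hairer, N. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013).

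\bibitem{HLX} Y. Hakiki, C. Y. Lee, Y. Xiao, Polarity of points for Gaussian random fields in critical dimension, arXiv:2604.08129.

\bibitem{HTV} M. Hinz, J. T\"olle, L. Viitasaari, Lower path regularity in all dimensions, arXiv:2605.27713.

\bibitem{Kr} A. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, \emph{SIAM J. Control} 12 (1974).

\bibitem{LO} S. Lou, C. Ouyang, Fractal dimensions of rough differential equations driven by fractional Brownian motions, \emph{Stochastic Process. Appl.} 126 (2016); arXiv:1501.06653.

\bibitem{LO2} S. Lou, C. Ouyang, Local times of stochastic differential equations driven by fractional Brownian motions, arXiv:1602.07272.

\bibitem{Ly} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

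\bibitem{MM} P. Mattila, R. D. Mauldin, Measure and dimension functions: measurability and densities, \emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997).

\bibitem{MP} D. Monrad, L. Pitt, Local nondeterminism and Hausdorff dimension, in \emph{Seminar on Stochastic Processes 1986}, Birkh\"auser, 1987.

\bibitem{MR} D. Monrad, H. Rootz\'en, Small values of Gaussian processes and functional laws of the iterated logarithm, \emph{Probab. Theory Related Fields} 101 (1995).

\bibitem{Na} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan} 18 (1966).

\bibitem{PT} V. Pipiras, M. Taqqu, Integration questions related to fractional Brownian motion, \emph{Probab. Theory Related Fields} 118 (2000).

\bibitem{Ta} M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, \emph{Probab. Theory Related Fields} 112 (1998).

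\bibitem{Xi} Y. Xiao, Dimension results for Gaussian vector fields and index-$\alpha$ stable fields, \emph{Ann. Probab.} 23 (1995).

\end{thebibliography}

\end{document}
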